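\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathcal P}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of moment estimates for Gaussian chaoses]
{A short proof of moment estimates for Gaussian chaoses in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Adamczak--Lata{\l}a--Meller moment estimates for
Gaussian chaoses of any order with coefficients in a normed space. We obtain them in the
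two-sided form conjectured by these authors and recently established by Zhao. The upper
bound follows from one induction on the order, based on the independence of the sum and
the difference of two i.i.d.\ Gaussian vectors. We use no chaining, entropy or
concentration of measure. The real valued case (Lata{\l}a's theorem) is not assumed, but
comes out of the same induction.
\end{abstract}

\maketitle

\section{Introduction}

Moment bounds for polynomials in independent Gaussian variables are a standard tool in the
study of multiple stochastic integrals, $U$-statistics and random matrices; the monographs
\cite{dlPG,Janson} describe much of this background. The central example is the decoupled
chaos of order $d$,
\[
S=\sum_{i_1,\ldots,i_d=1}^n a_{i_1,\ldots,i_d}\,g^1_{i_1}\cdots g^d_{i_d},
\]
where the $g^j_i$ are independent $\mathcal N(0,1)$ variables and the coefficients belong to
a normed space $(F,\|\cdot\|)$. Arbitrary Gaussian polynomials can be reduced to such sums
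\cite[Proposition 2.11]{ALM}. The problem is to determine
$\|S\|_p=(\E\|S\|^p)^{1/p}$ up to factors which depend on $d$ alone.

For $F=\R$ this was done by Lata{\l}a \cite{Lat}, by a delicate chaining argument. Lehec
\cite{Lehec} simplified it with the help of generic chaining, and Aden-Ali \cite{AA}
replaced chaining by the PAC-Bayesian lemma. For general $F$, the classical bounds of
Borell \cite{Borell} and Arcones--Gin\'e \cite{AG} have the right order, but they contain
expected suprema over products of Euclidean balls, which are rarely computable. Adamczak,
Lata{\l}a and Meller, first for $d=2$ in \cite{HW} and then for all $d$ in \cite{ALM}, found
estimates in which every such supremum stands outside the expectation (Theorem
\ref{thm:ALM} below). Their proof combines entropy estimates with an inductive
decomposition of product sets. They also conjectured that their lower bound is sharp in
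every normed space.

The conjecture is now a theorem. Bednorz, Martynek and Meller \cite{BMM} settled the case
$d=2$ using Maurer's Gaussian chain rule, and Zhao \cite{Z1} derived the general case from
one of their inequalities. In \cite{Z2} Zhao gave a second proof, the simplest we know
of. By means of couplings which he calls bridges, he compares $S$ with real chaoses
attached to all subsets of $[d]=\{1,\ldots,d\}$. The moments of these are then taken from
Lata{\l}a's theorem. Thus each of the known routes passes through chaining or through a
separate proof of the real valued case.

The purpose of this note is to show that neither is needed. Let $\E_I$ denote integration
with respect to the variables $g^j_i$ with $j\in I$. We prove in a few lines that
\begin{equation}\label{eq:key}
\|S\|_p\le 2^{d/2}\sup_{\varphi\in F^*,\,\|\varphi\|\le1}\|\varphi(S)\|_p
+2\sum_{I\subset[d],\ |I|\text{ odd}}\big\|\,\E_I\|S\|\,\big\|_p .
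\end{equation}
Every term on the right is a moment of a chaos \emph{of smaller order}. Indeed, $\E_I\|S\|$
is the norm of an $L_1(F)$-valued chaos of order $d-|I|$, and
$\|\varphi(S)\|_p$ is a multiple of the $p$-th moment of an $\ell_2^n$-valued chaos of order
$d-1$. Hence an induction on $d$, run over all normed spaces at once and started at $d=0$,
gives the conjectured bound. The only properties of Gaussian vectors that enter are
rotational invariance and the size of the moments of one $\mathcal N(0,1)$ variable.

Let us say what is borrowed. The proof of \eqref{eq:key} is a stripped-down version of the
Gaussian bridge of \cite[Corollary 2.2 and Theorem 3.4]{Z2}. From there we take the idea of
adding Gaussian noise, choosing a norming functional at the perturbed point, and applying
it to a vector independent of that point. The rotation we use for this is familiar from
Fernique's theorem \cite{Fer}, and appears also in \cite{Z1}. Partial averages are treated
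as norms in \cite[Section 5]{ALM} and \cite{Z1}, and integrating out one Gaussian vector of
a real chaos is a standard step, cf.\ \cite{Lat}. Our contribution consists of two
observations. First, the functional has to be kept in one term only, and the triangle
inequality handles the rest. This removes the bridge formalism and the separate
conditioning for each subset of $[d]$. Second, the one remaining real chaos is covered by
the induction hypothesis, which removes Lata{\l}a's theorem from the list of prerequisites.
The moment estimates themselves are not new, and unlike \cite{Z2} we deal only with Gaussian
variables.

\medskip

Section \ref{sec:results} contains the notation and the statements. Inequality
\eqref{eq:key} is proved in Section \ref{sec:key}, and the moment estimates in Section
\ref{sec:proofs}. An elementary fact on real chaoses, needed only for the lower bound, is
proved in the Appendix.

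\section{Notation and main results}\label{sec:results}

Throughout, $1\le p<\infty$, and $A=(a_\ii)_{\ii\in[n]^d}$ is a matrix of order $d$ with
entries in a real normed space $F$. We allow $d=0$, in which case $A$ is a single vector.
Passing to the span of the entries, we may always assume that $F$ is finite dimensional.
The unit ball of the dual space is denoted by $B_{F^*}$, and the Euclidean norm of a real
array by $|\cdot|_2$. For $I\subset[d]$ we put $I^c=[d]\setminus I$ and
$i_I=(i_j)_{j\in I}$.

For $z=(z^1,\ldots,z^d)\in(\R^n)^d$ and for real arrays $x=(x_{i_I})$, $y=(y_{i_{I^c}})$ let
\[
A(z)=\sum_\ii a_\ii z^1_{i_1}\cdots z^d_{i_d},\qquad
A(x,y)=\sum_\ii a_\ii x_{i_I}y_{i_{I^c}},\qquad
z_I=\Big(\prod_{j\in I}z^j_{i_j}\Big)_{i_I},
\]
where empty products equal $1$. Thus $A(z)=A(z_I,z_{I^c})$, and $S=A(G)$, where
$G=(G^1,\ldots,G^d)$ and $G^j=(g^j_i)_{i\le n}$. The chaos generated by a matrix $B$ whose
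indices are labelled by a subset of $[d]$ is again written as $B(G)$.

Let $\pp(J)$ be the family of partitions of $J\subset[d]$ into nonempty sets. The only
element of $\pp(\emptyset)$ is the empty partition. For $\pp=\{I_1,\ldots,I_k\}\in\pp(J)$
define
\[
T_\pp=\Big\{\Big(\prod_{r=1}^kx^r_{i_{I_r}}\Big)_{i_J}\colon\ |x^1|_2,\ldots,|x^k|_2\le1\Big\}.
\]
If moreover $\pp'=\{J_1,\ldots,J_m\}\in\pp(J^c)$, we write $(\pp,\pp')\in\pp([d])$. The
norms introduced in \cite{ALM} are
\[
\tn{A}_\pp=\sup_{x\in T_\pp}\E\|A(x,G_{J^c})\|,\qquad
\|A\|_{\pp'\mid\pp}=\sup_{x\in T_\pp}
\E\Big\|\sum_\ii a_\ii x_{i_J}\prod_{l=1}^m g^l_{i_{J_l}}\Big\|,
\]
where all the $g^l_{i_{J_l}}$ are independent $\mathcal N(0,1)$ variables.

Our goal is the following result, in which $C(d)$ depends only on $d$.

\begin{theorem}[{\cite[Theorem 2.1]{ALM}}]\label{thm:ALM}
For every $d\ge1$, every matrix $A$ of order $d$ with entries in a normed space and every
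$p\ge1$,
\[
\frac1{C(d)}\sum_{J\subset[d]}\sum_{\pp\in\pp(J)}p^{|\pp|/2}\tn{A}_\pp
\le\|A(G)\|_p\le
C(d)\sum_{(\pp,\pp')\in\pp([d])}p^{|\pp|/2}\|A\|_{\pp'\mid\pp}.
\]
\end{theorem}

We will prove a stronger statement, which is better suited to induction. Up to the values
of the constants it is the two-sided bound predicted by \cite[Conjecture 2.2]{ALM} and
first obtained in \cite{Z1}. Set
\[
m_p(A)=\max_{J\subset[d]}\ \max_{\pp\in\pp(J)}p^{|\pp|/2}\tn{A}_\pp .
\]

\begin{theorem}\label{thm:main}
For every $d\ge0$, every matrix $A$ of order $d$ with entries in a normed space and every
$p\ge1$,
\[
2^{-d}\,m_p(A)\le\|A(G)\|_p\le 2^{d(d+3)/2}\,m_p(A).
\]
\end{theorem}

\begin{example}
Let $F=\R$. If $\pp\in\pp(J)$ and $J\ne[d]$, then
$\tn{A}_\pp\le\tn{A}_{\pp\cup\{J^c\}}$ by the Cauchy--Schwarz inequality. So for $d\ge1$
only partitions of the whole set $[d]$ matter, and Theorem \ref{thm:main} becomes the moment
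estimate of \cite[Theorem 1]{Lat}.
\end{example}

The upper bound rests on the inequality announced in the Introduction.

\begin{proposition}\label{prop:key}
Inequality \eqref{eq:key} holds for $S=A(G)$ and all $d,p\ge1$.
\end{proposition}

Most of the work in \cite{ALM} goes into a bound for the supremum of a Gaussian process
\cite[Theorem 2.6]{ALM}, from which the moment estimates are deduced. For us the
implication goes the other way, and gives the following form of that bound, with
$B_2^n$ the Euclidean unit ball.

\begin{corollary}\label{cor:sup}
For $d\ge2$ and $p\ge1$,
\[
\E\sup_{x^2,\ldots,x^d\in B_2^n}\big\|A\big((G^1,x^2,\ldots,x^d)\big)\big\|
\le C(d)\,p^{(1-d)/2}\,m_p(A).
\]
\end{corollary}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Let $H$ be an independent copy of $G$, let $\E_H$ denote integration with respect to $H$,
and put
\[
U=A(G+H),\qquad V=A(G-H).
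\]
The vectors $G+H$ and $G-H$ are independent and distributed as $\sqrt2\,G$. Therefore $V$
is independent of $U$ and has the same law as $2^{d/2}S$. By multilinearity,
$A(G\pm H)=\sum_{I\subset[d]}(\pm1)^{|I|}A(H_I,G_{I^c})$, so
\begin{equation}\label{eq:expand}
\E_HU=S\qquad\text{and}\qquad U-V=2\sum_{|I|\text{ odd}}A(H_I,G_{I^c}).
\end{equation}

Fix $\eps>0$ and a dense sequence in $B_{F^*}$. Let $\varphi_U$ be the first term of this
sequence for which $\varphi_U(U)\ge\|U\|-\eps$; it is a measurable function of $U$. Then
$\|U\|\le|\varphi_U(V)|+\|U-V\|+\eps$. Together with Jensen's inequality and
\eqref{eq:expand} this gives
\[
\|S\|\le\E_H\|U\|\le\E_H|\varphi_U(V)|+2\sum_{|I|\text{ odd}}\E_I\|S\|+\eps .
\]
Now take $L_p$ norms. Since $\varphi_U$ and $V$ are independent,
\[
\big\|\,\E_H|\varphi_U(V)|\,\big\|_p\le\|\varphi_U(V)\|_p
\le\sup_{\varphi\in B_{F^*}}\|\varphi(V)\|_p
=2^{d/2}\sup_{\varphi\in B_{F^*}}\|\varphi(S)\|_p,
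\]
and \eqref{eq:key} follows by letting $\eps\to0$. \qed

\section{Proofs of main results}\label{sec:proofs}

For a standard Gaussian vector $G^1$ in $\R^n$, the variable $\langle v,G^1\rangle$ has the
law of $|v|_2\,g$ with $g\sim\mathcal N(0,1)$. The classical bounds
$\sqrt p/2\le\|g\|_p\le\sqrt p$, valid for $p\ge1$, thus give
\begin{equation}\label{eq:linear}
\tfrac12\sqrt p\,|v|_2\le\|\langle v,G^1\rangle\|_p\le\sqrt p\,|v|_2\qquad(v\in\R^n).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of the lower bound]
Let $\emptyset\ne I\subset[d]$ and let $x=(x_{i_I})$ satisfy $|x|_2\le1$. Freeze the vectors
$G^j$, $j\in I^c$, and pick $\varphi\in B_{F^*}$ with
$\varphi(A(x,G_{I^c}))=\|A(x,G_{I^c})\|$. As a function of $(G^j)_{j\in I}$, the variable
$\varphi(A(G))$ is a real chaos of order $|I|$. The inner product of its coefficient matrix
with $x$ equals $\|A(x,G_{I^c})\|$, so the Euclidean norm of this matrix is at least as
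large. Lemma \ref{lem:real} yields
\[
\big(\E_I\|A(G)\|^p\big)^{1/p}\ge2^{-|I|}\sqrt p\,\|A(x,G_{I^c})\|,
\]
and hence $\|A(G)\|_p\ge2^{-|I|}\sqrt p\,\|A(x,G_{I^c})\|_p$. The variable
$A(x,G_{I^c})$ is again a decoupled chaos, so we can apply this inequality successively to
the blocks of a partition $\pp\in\pp(J)$. For every $x\in T_\pp$ we obtain
\[
\|A(G)\|_p\ge2^{-|J|}p^{|\pp|/2}\|A(x,G_{J^c})\|_p
\ge2^{-d}p^{|\pp|/2}\,\E\|A(x,G_{J^c})\|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $K_d=2^{d(d+3)/2}$, so that $K_0=1$ and $K_d=2^{d+1}K_{d-1}$. For $d=0$ both sides are
equal to the norm of the vector $A$. Let $d\ge1$ and assume the bound for all smaller
orders and all normed spaces. We show that each of the moments on the right of
\eqref{eq:key} is at most $K_{d-1}m_p(A)$.

\smallskip
\emph{Partial averages.} Fix $I\ne\emptyset$ and let $H$ be an independent copy of $G$.
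Consider the matrix $B$ of order $d-|I|$ with entries
\[
b_{i_{I^c}}=\sum_{i_I}a_\ii\,(H_I)_{i_I},
\]
regarded as elements of the space $L_1(F)$ of integrable $F$-valued functions of $H$. Then
$\|B(G)\|_{L_1(F)}=\E_I\|A(G)\|$. By Fubini's theorem, $\tn{B}_\pp=\tn{A}_\pp$ for every
partition $\pp$ of a subset of $I^c$. Thus $m_p(B)\le m_p(A)$, and by the induction
hypothesis
\begin{equation}\label{eq:averages}
\big\|\,\E_I\|A(G)\|\,\big\|_p=\|B(G)\|_p\le K_{d-1}m_p(A).
\end{equation}

\smallskip
\emph{Weak moments.} Fix $\varphi\in B_{F^*}$ and consider the matrix $D$ of order $d-1$
with entries
\[
\big(\varphi(a_{i_1,\ldots,i_d})\big)_{i_d\le n}\in\ell_2^n ,
\]
so that $\varphi(A(G))=\langle D(G),G^d\rangle$. Let $J\subset[d-1]$, $\pp\in\pp(J)$ and
$x\in T_\pp$. The set $J^c=[d]\setminus J$ is nonempty, as it contains $d$. Bounding the
first moment by the second one, and using the orthonormality of the entries of
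$G_{[d-1]\setminus J}$, we get
\[
\E\big|D(x,G_{[d-1]\setminus J})\big|_2
\le\Big(\sum_{i_{J^c}}\Big(\sum_{i_J}\varphi(a_\ii)x_{i_J}\Big)^2\Big)^{1/2}
=\sup_{|y|_2\le1}\varphi(A(x,y))\le\tn{A}_{\pp\cup\{J^c\}} .
\]
The partition $\pp\cup\{J^c\}$ has one block more than $\pp$, so
$\sqrt p\,m_p(D)\le m_p(A)$. Applying \eqref{eq:linear} to $G^d$ conditionally on the other
vectors, and then the induction hypothesis, we find that
\begin{equation}\label{eq:weak}
\|\varphi(A(G))\|_p\le\sqrt p\,\|D(G)\|_p\le K_{d-1}\sqrt p\,m_p(D)\le K_{d-1}m_p(A).
\end{equation}

\smallskip
The set $[d]$ has $2^{d-1}$ subsets of odd cardinality. Proposition \ref{prop:key},
\eqref{eq:averages} and \eqref{eq:weak} therefore give
\[
\|A(G)\|_p\le\big(2^{d/2}+2^d\big)K_{d-1}m_p(A)\le K_d\,m_p(A). \qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:ALM} and Corollary \ref{cor:sup}}

\begin{proof}[Proof of Theorem \ref{thm:ALM}]
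The number of terms in the sum on the left depends only on $d$, and the largest of them is
$m_p(A)$. Next, if $\pp\in\pp(J)$ and $\pp'$ is the partition of $J^c$ into singletons, then
$\tn{A}_\pp=\|A\|_{\pp'\mid\pp}$. Hence $m_p(A)$ is also one of the terms of the sum on the
right. Both inequalities now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sup}]
For fixed $G^1$ apply the lower bound of Theorem \ref{thm:main} to the chaos in
$G^2,\ldots,G^d$, with the partition of $\{2,\ldots,d\}$ into singletons. It shows that the
supremum in question is at most
$2^{d-1}p^{(1-d)/2}(\E_{\{2,\ldots,d\}}\|A(G)\|^p)^{1/p}$. By Jensen's inequality its
expectation is at most $2^{d-1}p^{(1-d)/2}\|A(G)\|_p$, and the upper bound of Theorem
\ref{thm:main} completes the proof.
\end{proof}

\appendix

\section{}

The following Khinchine-type inequality is well known. We include its proof so that the
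lower bound, too, is independent of \cite{Lat}.

\begin{lemma}\label{lem:real}
If $B$ is a real matrix of order $r\ge1$ and $p\ge1$, then
$\|B(G)\|_p\ge2^{-r}\sqrt p\,|B|_2$.
\end{lemma}

\begin{proof}
For $r=1$ this is \eqref{eq:linear}. For $r\ge2$ let $B_i$ be the matrix of order $r-1$
obtained from $B$ by setting the last index equal to $i$. We use \eqref{eq:linear} for $G^r$,
then Jensen's inequality twice, and finally the lemma for order $r-1$ and $p=1$:
\[
\|B(G)\|_p\ge\frac{\sqrt p}2\Big\|\Big(\sum_iB_i(G)^2\Big)^{1/2}\Big\|_p
\ge\frac{\sqrt p}2\Big(\sum_i\big(\E|B_i(G)|\big)^2\Big)^{1/2}
\ge2^{-r}\sqrt p\,|B|_2. \qedhere
\]
\end{proof}

\end{document}
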